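\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ind}{\mathcal I}

\title{K\"onig's theorem beyond trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aharoni, Berger and Ziv \cite{abz} showed that K\"onig's inequality
between covers and matchings remains true when the vertices on one side
of a bipartite graph become subtrees of a tree. We extend their theorem
to subtrees of a wider class of graphs, including all cacti and all
graphs in which one vertex meets every cycle. The only obstructions are
induced cycles of length $1$ modulo $3$ in the intersection graph of the
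subtrees. The covering number exceeds the matching number by at most the
maximal number of disjoint such cycles, and this is sharp. Whether these
cycles are the only obstructions for subtrees of an arbitrary graph is
left open.
\end{abstract}

\maketitle

\section{Domination and homology of graphs}

A {\em hole} in a graph is an induced cycle of length at least $4$. We
call a hole {\em bad}, of {\em order} $j$, if its length is $3j+1$. For a
set $S$ of vertices, $N(S)$ is the set of neighbours of $S$ outside $S$,
and $S$ {\em dominates} the vertices of $N[S]=S\cup N(S)$. The least size
of an independent set dominating a graph $G$ is denoted by $i(G)$. All
graphs are finite.

Let $\ind(G)$ be the complex of independent sets of $G$, and put
$$h_k(G)=\tilde H_{k-1}(\ind(G);\mathbb Q).$$
Thus the classes in $h_k(G)$ are represented by combinations of
independent $k$-sets, and the graph with no vertices has
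$h_0=\mathbb Q$. For $U\subseteq V(G)$ we abbreviate $h_k(G[U])$ to
$h_k(U)$. Let $\eta(G)$ be the least $k$ with $h_k(G)\ne0$, or $\infty$
if there is none. We shall use Meshulam's homological form
\cite{mesh1,mesh2} of the Hall-type theorem of Aharoni and Haxell
\cite{ah}.

\begin{theorem}\label{hall}
Let $(V_x:x\in X)$ be a partition of $V(G)$, and write
$V_Y=\bigcup_{x\in Y}V_x$. If $\eta(G[V_Y])\ge|Y|$ for all
$Y\subseteq X$, then some independent set meets every $V_x$.
\end{theorem}

Inequalities of the form $i\le\eta$ therefore yield theorems of K\"onig
type. Woodroofe \cite{wood}, extending the results of \cite{abz,mesh2} on
chordal graphs, observed that $i\le\eta$ in sequentially Cohen--Macaulay
graphs, and proved that these include the graphs all of whose holes have
length $5$. Dao and Schweig \cite{ds} noted that the inequality also
holds for cycles of length $0$ or $2$ modulo $3$. Eom, Kim and Kim
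\cite{ekk} proved it for triangle-free graphs all of whose holes have
length $2$ modulo $3$. It fails for a bad hole of order $j$, where
$\eta=j$ and $i=j+1$; see \cite{ahhs} for the effect of this on graphs of
maximal degree $2$. When $G$ itself is a cactus, a theorem of Barile and
Macchia \cite{bm} implies, through Hochster's formula, that $i-\eta$ is
at most the number of cycles of $G$.

The graphs considered here may have holes of all lengths, and arbitrarily
large cliques.

\begin{definition}
A {\em chordal end} of $G$ is a non-empty set $D$ of vertices such that
$G[D]$ has no holes and $N(D)$ is a clique, possibly empty. A vertex $v$
is {\em shedding} if every maximal independent set of $G-v$ contains a
neighbour of $v$. A graph is {\em reducible} if each of its non-empty
induced subgraphs has a chordal end or a shedding vertex.
\end{definition}

For example, a graph is reducible if the removal of some clique leaves it
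chordal. Further examples appear in Section \ref{konig}. The graphs all
of whose holes have length $5$ are reducible as well, since by
\cite{wood} such a graph is edgeless or has a shedding vertex.

Call $G$ {\em good} if, for every $k$ with $h_k(G)\ne0$, there are
$r\ge0$ vertex-disjoint bad holes in $G$, of total order at most $k$,
such that
$$i(G)\le k+r.$$

\begin{theorem}\label{good}
Every reducible graph is good. In particular, a reducible graph $G$
without bad holes satisfies $i(G)\le\eta(G)$.
\end{theorem}

The graph with no vertices is good, so by induction it is enough to prove
the following.

\begin{lemma}\label{step}
If $G$ has a chordal end or a shedding vertex, and all its proper induced
subgraphs are good, then $G$ is good.
\end{lemma}

The main point is to find the bad holes. Let $M$ be an induced matching.
A {\em selection} from $M$ is a set consisting of one end of each edge of
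$M$. Selections are independent. A set $W$ of vertices {\em defeats} $M$
if no selection dominates all of $W$. Every selection dominates $V(M)$,
so an inclusion-minimal defeating set is disjoint from $V(M)$. (Such a
set is a minimal unsatisfiable set of clauses, the variables being the
edges of $M$.) The next lemma holds in all graphs.

\begin{lemma}\label{key}
Let $W$ be a minimal set defeating an induced matching $M$ in a graph
$G$. If $W$ is not independent, then $G[V(M)\cup W]$ contains a bad hole
of order at most $|M|$.
\end{lemma}

\begin{proof}
Let $u,v\in W$ be adjacent. By minimality there are selections $S_0$ and
$T$ such that $u$ is the only vertex of $W$ not dominated by $S_0$, and
$v$ is the only one not dominated by $T$.

We move from $S_0$ towards $T$. Suppose that $S_{l-1}$ has been defined
and dominates $v$. Choose $w_l\in W$ not dominated by $S_{l-1}$. Since
$w_l\ne v$, it has a neighbour $t_l\in T$. Then $t_l\notin S_{l-1}$, so
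the mate $s_l$ of $t_l$ in $M$ belongs to $S_{l-1}$. Put
$S_l=S_{l-1}-s_l+t_l$. Only vertices of $T$ are added and only vertices
outside $T$ are removed, so no edge of $M$ is used twice. Hence for some
$n$ with $1\le n\le|M|$ the selection $S_n$ does not dominate $v$. Put
$w_{n+1}=v$, and note that $w_1=u$. We have:
\begin{itemize}
\item[(a)] $w_l$ is not adjacent to $s_m$ for $m\ge l$, because
$s_m\in S_{l-1}$;
\item[(b)] $t_l$ is not adjacent to $w_m$ for $m>l$, because
$t_l\in S_{m-1}$;
\item[(c)] $s_l$ is not adjacent to $t_m$ for $m>l$, because $M$ is
induced.
\end{itemize}
By (b) the vertices $w_l$ are distinct. For $m>1$, therefore, $w_m$ is
dominated by $S_0$ but not by $S_{m-1}$, and so it is adjacent to $s_l$
for some $l<m$. Going back in this way from $v$ we find indices
$1=l_1<\dots<l_j\le n$ for which
$$w_{l_1},t_{l_1},s_{l_1},\ w_{l_2},t_{l_2},s_{l_2},\ \dots,\
w_{l_j},t_{l_j},s_{l_j},\ v$$
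is a path. The edge $vu$ closes it to a cycle. Name its vertices
$p_0,\dots,p_{3j}$, in the order displayed. Then (a)--(c) say that
\begin{equation}\label{chords}
p_ap_b\notin E(G)\quad\text{whenever } a<b \text{ and }
b-a\equiv2\pmod3.
\end{equation}

Now take a shortest cycle in $G[V(M)\cup W]$ that can be written as
$p_0,\dots,p_{3j}$, with $j\ge1$, so that (\ref{chords}) holds. It has
$j\le|M|$. Suppose that $p_ap_b$, where $a<b$, is a chord. If
$b-a\equiv0\pmod3$, then $p_a,\dots,p_b$ is a shorter cycle of the same
kind. If $b-a\equiv1\pmod3$, delete $p_{a+1},\dots,p_{b-1}$. The number
of deleted vertices is a positive multiple of $3$, so the other vertices
keep their positions modulo $3$. At least two vertices remain, and hence
at least four. Again we have a shorter cycle of the same kind. Thus there
is no chord, and the cycle is a bad hole.
\end{proof}

We need three standard facts about $h_k$. First, a graph with an isolated
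vertex has no homology, its complex being a cone. Second, if $A$ and $B$
are disjoint and no edge joins them, then the join $x*y$ of cycles gives
an isomorphism
\begin{equation}\label{join}
\bigoplus_g h_g(A)\otimes h_{k-g}(B)\cong h_k(A\cup B).
\end{equation}
Third, if $K$ is a clique in $G$, then the pair $(\ind(G),\ind(G-K))$
gives an exact sequence
\begin{equation}\label{exact}
\bigoplus_{u\in K}h_k(G-N[u])\to h_k(G-K)\to h_k(G)\to
\bigoplus_{u\in K}h_{k-1}(G-N[u]),
\end{equation}
in which the first two maps are induced by inclusion.

An induced matching $M=\{s_1t_1,\dots,s_gt_g\}$ defines, up to sign, the
cycle
$$z_M=(s_1-t_1)*\dots*(s_g-t_g),$$
a signed sum of all selections from $M$. Both parts of the following
lemma are essentially known. The first comes from Barmak's star clusters
\cite{barmak}, and the second from the splitting at a simplicial vertex
\cite{eng,kaw}.

\begin{lemma}\label{classes}
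\begin{itemize}
\item[(i)] If an independent set $W$ defeats $M$, then $z_M$ is zero in
$h_{|M|}(V(M)\cup W)$.
\item[(ii)] If $G$ is chordal, then $h_k(G)$ is spanned by the classes
$z_M$ with $|M|=k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In $\ind(G[V(M)\cup W])$ consider the closed stars of the vertices of
$W$. Since $W$ is independent, the intersection of the stars of any
non-empty $W'\subseteq W$ is a cone, with any vertex of $W'$ as apex. By
the nerve theorem their union is contractible. This union contains every
selection.

(ii) We use induction, the graph with no vertices being covered by
$M=\emptyset$. Let $v$ be a simplicial vertex, that is, one for which
$K=N(v)$ is a clique. Since $v$ is isolated in $G-K$, the last map in
(\ref{exact}) is injective. For $u\in K$ we have $N[v]\subseteq N[u]$, so
$(u-v)*y$ is defined for every cycle $y$ of $\ind(G-N[u])$. The last map
sends it to $y$, in the summand indexed by $u$. Hence the classes
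$(u-v)*y$ span $h_k(G)$. Apply the induction hypothesis to the graphs
$G-N[u]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
Let $h_k(G)\ne0$. Every vertex $u$ satisfies $i(G)\le i(G-N[u])+1$, so we
are done if $h_{k-1}(G-N[u])\ne0$ for some $u$. By (\ref{exact}) we may
therefore assume that $h_k(G-K)\to h_k(G)$ is onto for every clique $K$.
If $v$ is a shedding vertex, then $h_k(G-v)\ne0$ and $i(G)\le i(G-v)$,
and again we are done.

So let $D$ be a chordal end, $K=N(D)$ and $R=V(G)\setminus(D\cup K)$. By
(\ref{join}) and Lemma \ref{classes}(ii) there are an induced matching
$M$ in $G[D]$, say of size $g$, and a class $y\in h_{k-g}(R)$, such that
$z_M*y$ is non-zero in $h_k(G)$. Let $x\ne0$ be the class of $z_M$ in
$h_g(D)$, and put
$$K'=\{u\in K:\ x\text{ is in the image of }
h_g(D\setminus N(u))\to h_g(D)\}.$$

We claim that $y$ is non-zero in $h_{k-g}(R\cup K')$. Otherwise, by
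(\ref{exact}), we have $y=\sum_{u\in K'}y_u$, where $y_u$ comes from
$R\setminus N(u)$. Each class $x*y_u$ then comes from $G-N[u]$, and so
vanishes in $G$. This contradicts the choice of $M$ and $y$.

Since $G[R\cup K']$ is good, it contains $r$ disjoint bad holes of total
order at most $k-g$, and an independent dominating set $Q$ with
$|Q|\le k-g+r$. It remains to extend $Q$.

Suppose first that $Q$ contains a vertex $u\in K'$. Then
$h_g(D\setminus N(u))\ne0$. The graph $G[D\setminus N(u)]$ is good and
has no holes, so it has an independent dominating set $S$ of size at most
$g$. Since $u$ dominates $K$, and is the only vertex of $Q$ in $K$, the
set $Q\cup S$ is independent and dominates $G$. Thus $i(G)\le k+r$.

Suppose now that $Q\subseteq R$, so that $Q\cup S$ is independent for
every selection $S$ from $M$. If some selection dominates
$D'=D\cup(K\setminus K')$, then once more $i(G)\le k+r$. Otherwise let
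$W\subseteq D'$ be a minimal set defeating $M$. If $W$ were independent,
it would contain at most one vertex of $K$. By Lemma \ref{classes}(i),
$x$ would vanish in $D$, or in $D\cup\{u\}$ for some
$u\in K\setminus K'$. The first is false, and by (\ref{exact}) the second
would mean that $u\in K'$. So $W$ is not independent, and Lemma \ref{key}
gives a bad hole in $G[D']$ of order at most $g$. We now have $r+1$
disjoint bad holes, of total order at most $k$.

Since $G[D]$ has no holes, the same argument shows that no subset of $D$
defeats $M$. Let $S$ be a selection dominating $D$. The vertices not
dominated by $Q\cup S$ all lie in the clique $K$, and adding one of them
to $Q\cup S$ shows that $i(G)\le k+r+1$.
\end{proof}

\section{A K\"onig-type theorem for subtrees of a graph}\label{konig}

Let $T$ be a graph and $X$ a set disjoint from $V(T)$. By a
{\em point-tree hypergraph over $T$} we mean a hypergraph $H$ in which
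every edge $e$ consists of a point $x(e)\in X$ together with the vertices
of a subtree $t(e)$ of $T$. Let $\nu(H)$ be the largest number of
disjoint edges of $H$. A {\em cover} of $H$ is a collection of points
$x(e)$ and trees $t(e)$, $e\in H$, whose union meets all edges of $H$.
Let $\sigma(H)$ be the least size of a cover, and $\sigma^*(H)$ the least
size of a cover whose members are pairwise disjoint. Thus
$\sigma\le\sigma^*$. Finally, let $G(H)$ be the graph whose vertices are
the edges of $H$, two being adjacent when their trees meet.

The main theorem of \cite{abz} asserts that $\sigma(H)\le\nu(H)$ when $T$
is a tree. We replace trees by the following class.

\begin{definition}
A graph is a {\em generalised cactus} if all its vertices can be removed
by repeatedly deleting a set $A$ that induces a tree and has at most one
neighbour among the remaining vertices.
\end{definition}

That neighbour may be joined to $A$ by any number of edges. So the class
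contains the {\em cacti}, whose blocks are edges and cycles, and also all
graphs obtained from a forest by adding one vertex with arbitrary
neighbours.

\begin{theorem}\label{main}
Let $H$ be a point-tree hypergraph over a generalised cactus or, more
generally, one for which $G(H)$ is reducible. Then $G(H)$ contains
$r\ge0$ vertex-disjoint bad holes, of total order at most $\nu(H)$, such
that
$$\sigma(H)\le\sigma^*(H)\le\nu(H)+r.$$
In particular:
\begin{itemize}
\item[(i)] if $G(H)$ has no bad hole, then $\sigma^*(H)\le\nu(H)$;
\item[(ii)] if $G(H)$ has no bad hole of order less than $j$, then
$\sigma^*(H)\le(1+\frac1j)\nu(H)$.
\end{itemize}
\end{theorem}

Subtrees of a tree have a chordal intersection graph \cite{gavril}, so
(i) contains the theorem of \cite{abz}. All the bounds are attained, as
we show in the next section.

\begin{lemma}\label{host}
The intersection graph of a family of subtrees of a generalised cactus
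$T$, with repetitions allowed, is reducible.
\end{lemma}

\begin{proof}
It is enough to find a chordal end for every non-empty family. We use
induction on $|V(T)|$. Let $A$ be the first set deleted from $T$, and let
$p$ be its neighbour, if it has one. A subtree that meets $A$ without
being contained in it passes through $p$. Hence the members contained in
$A$, if there are any, form a chordal end. If there are none, delete $A$
from all members. This leaves a family of subtrees of $T-A$ with the same
intersection graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $G=G(H)$, $\nu=\nu(H)$ and $V_x=\{e\in H:x(e)=x\}$. We may assume
that all $V_x$ are non-empty. The usual deficiency argument gives a set
$Y\subseteq X$ with
\begin{equation}\label{def}
\eta(G[V_Y])+|X\setminus Y|\le\nu.
\end{equation}
Indeed, if $\nu=|X|$ take $Y=\emptyset$. Otherwise put $d=|X|-\nu-1$, and
add to $G$ as new components $d$ cliques, each with one vertex in every
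class. No independent set of the new graph meets all classes, since it
would give $\nu+1$ disjoint edges of $H$. So the condition of Theorem
\ref{hall} fails for some $Y\ne\emptyset$. By (\ref{join}) each new
clique contributes at least $1$ to $\eta$. Hence
$\eta(G[V_Y])+d\le|Y|-1$, which is (\ref{def}).

Let $k=\eta(G[V_Y])\le\nu$. By Lemma \ref{host} and Theorem \ref{good},
the graph $G[V_Y]$ contains $r$ disjoint bad holes of total order at most
$k$, and an independent dominating set $Q$ with $|Q|\le k+r$. The trees
$t(e)$, $e\in Q$, are pairwise disjoint, and together with the points of
$X\setminus Y$ they cover $H$. By (\ref{def}) this cover has size at most
$\nu+r$. In case (i) we have $r=0$, and in case (ii) we have $jr\le\nu$.
\end{proof}

\section{The special case of families of arcs}

The simplest case not covered by \cite{abz} is that in which $T$ is a
cycle, and the subtrees are arcs. The method of \cite{abz} already fails
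here. It rests on the fact that a family of subtrees of a tree contains a
disjoint subfamily which is as hard to dominate as the whole family. Of
the five edges of a pentagon, two are needed to dominate all, whereas any
disjoint subfamily is dominated by one.

Arcs also provide the extremal examples.

\begin{proposition}\label{sharp}
Let $a_0,\dots,a_{3j}$ be subtrees of a graph which form, in this order,
a bad hole in their intersection graph. Then there is a point-tree
hypergraph $H$, using each of these trees once and no others, with
$\nu(H)=j$ and $\sigma(H)=j+1$.
\end{proposition}

\begin{proof}
The sets
$$V_l=\{3l-2,\,3l,\,3l+2\}\cap\{0,\dots,3j\}\qquad(0\le l\le j)$$
partition $\{0,\dots,3j\}$. Attach a point $x_l$ to each tree $a_c$ with
$c\in V_l$. The trees $a_0,a_3,\dots,a_{3j-3}$ show that $\nu(H)\ge j$.

Suppose that $c_l\in V_l$, $0\le l\le j$, are the indices of disjoint
trees. If $c_l\in\{3l,3l+2\}$, then $c_{l+1}\ne3l+1$. So, by induction,
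$c_l\in\{3l,3l+2\}$ for all $l$. In particular $c_j=3j$. If
$c_{l+1}=3l+3$, then $c_l\ne3l+2$. So, going backwards, $c_l=3l$ for all
$l$. But $a_0$ meets $a_{3j}$. Hence $\nu(H)=j$.

The $j+1$ points form a cover. If a cover omits exactly $q\ge1$ of them,
then its trees must meet at least $3q-2$ of the $a_c$. Each tree meets
three, so at least $q$ trees are needed. Hence $\sigma(H)=j+1$.
\end{proof}

Take a cactus with disjoint cycles of lengths $3j_1+1,\dots,3j_r+1$, and
apply the proposition to the edges of each cycle, with separate sets of
points. The resulting hypergraph has $\nu=j_1+\dots+j_r$ and
$\sigma=\nu+r$. So Theorem \ref{main} is sharp for every list of orders,
and taking all orders equal shows that (ii) is sharp.

Repeating a tree creates no new hole lengths. Theorem \ref{main}(i) and
Proposition \ref{sharp} therefore give a characterisation.

\begin{corollary}\label{iff}
For a family $F$ of subtrees of a generalised cactus, and in particular
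for a family of arcs, the following are equivalent:
\begin{itemize}
\item[(i)] $\sigma(H)\le\nu(H)$ for every point-tree hypergraph $H$ with
trees from $F$;
\item[(ii)] $\sigma^*(H)\le\nu(H)$ for every such $H$;
\item[(iii)] the intersection graph of $F$ has no hole of length $1$
modulo $3$.
\end{itemize}
\end{corollary}

\section{Subtrees of arbitrary graphs}

One would like to have Corollary \ref{iff} with no restriction on $T$.
Proposition \ref{sharp} shows that (iii) is always necessary. By
(\ref{def}), its sufficiency would follow from:

\begin{conjecture}\label{conj}
Every graph $G$ without bad holes satisfies $i(G)\le\eta(G)$.
\end{conjecture}

We have neither proved nor disproved this. Beyond Theorem \ref{good}, we
can prove the following cases.

\begin{proposition}\label{more}
Let $G$ have no bad hole, and let $h_k(G)\ne0$. Then $i(G)\le k$ in each
of the following cases:
\begin{itemize}
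\item[(i)] some class $z_M$ is non-zero in $h_k(G)$;
\item[(ii)] $k\le2$;
\item[(iii)] $G$ has no $K_4$ minor.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemmas \ref{key} and \ref{classes}(i) no set defeats $M$, so some
selection dominates $G$.

(ii) The case $k=0$ is trivial. For $k=1$, apply (i) to an edge of $G$
joining two components of $\ind(G)$. The space $h_2(G)$ is spanned by the
holes of the complement of $G$. These have length at most $5$, since $G$
has no hole of length $4$, and those of length $4$ are of the form $z_M$.
So we may assume that $G$ has a hole $C=c_0\dots c_4$ for which
$h_2(C)\to h_2(G)$ is non-zero. We may also assume that $\{c_0,c_3\}$
fails to dominate some vertex $w$. As there is no hole of length $4$, the
neighbours of $w$ on $C$ lie in $\{c_1,c_2\}$ or in $\{c_4\}$. Thus $w$
is simplicial in $C+w$, and $(C+w)-N[u]$ is chordal for every such
neighbour $u$. The proof of Lemma \ref{classes}(ii) shows that $h_2(C+w)$
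is spanned by classes $z_M$. One of them is non-zero in $G$, and (i)
applies.

(iii) Let $G$ be a counterexample with fewest vertices. By Lemma
\ref{step} it has no simplicial vertex, so all its degrees are at least
$2$. A simple graph of minimal degree at least $3$ has a $K_4$ minor.
Suppressing the vertices of degree $2$, we see that $G$ has a cycle with
at most two vertices of larger degree. If no two vertices of degree $2$
were adjacent, this cycle would have length at most $4$, and would give a
simplicial vertex or a bad hole. Hence $G$ contains a path $a,t,s,b$ in
which $t$ and $s$ have degree $2$. For the same two reasons, $a$ and $b$
are distinct and non-adjacent.

Let $G'$ be obtained by contracting this path to a vertex $\alpha$. A
hole of $G'$ through $\alpha$ becomes a hole of $G$ when $\alpha$ is
replaced by $a$, by $b$, or by the whole path. So $G'$ has no bad hole.
Also $i(G)\le i(G')+1$. Indeed, given an independent dominating set of
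$G'$, replace $\alpha$ by $a$ and $b$ if it contains $\alpha$. Otherwise
it dominates, say, $a$, and we add $s$.

Finally, $h_k(G)\cong h_{k-1}(G')$, a variant of the suspension theorem
of Csorba \cite{csorba} (see also \cite{ps}). To see this, let $P$ be the
path $s,a,b,t$ in $\ind(G)$, so that $\partial P=t-s$. For independent
sets $J$ of $G'-\alpha$, the rules $J\mapsto(t-s)*J$ and
$\alpha*J\mapsto -P*J$ define a map of chains which anticommutes with the
boundary. Filter both complexes by $|J|$. If $J$ has no neighbour in
$\{a,b\}$, the parts belonging to $J$ are acyclic on both sides.
Otherwise their homologies are one-dimensional, generated by $J$ and by
$(t-s)*J$. So the map induces an isomorphism. By minimality
$i(G')\le k-1$, whence $i(G)\le k$, a contradiction.
\end{proof}

By (ii) and (\ref{def}), Theorem \ref{main}(i) holds over every graph $T$
when $\nu(H)\le2$. Part (iii) contains the inequality of \cite{ekk}. It
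is shown there that all cycles of the graphs in question have length $2$
modulo $3$. This excludes a subdivision of $K_4$, in which the four
subdivided triangles and the three subdivided quadrilaterals have the
same total length.

The proof of (i) finds a dominating set in the support of the given
cycle, and this cannot be done for arbitrary cycles. Let $G$ be the
square of a $10$-cycle, whose holes have lengths $5$ and $6$. Then
$\ind(G)$ is an annulus with five additional edges. The even vertices
span a boundary circle of the annulus. This circle is non-zero in
$h_2(G)$, yet none of its edges is a dominating set of $G$.

\begin{thebibliography}{99}

\bibitem{abz} R. Aharoni, E. Berger and R. Ziv, A tree version of
K\"onig's theorem, {\em Combinatorica} {\bf 22} (2002), 335--343.

\bibitem{ah} R. Aharoni and P. Haxell, Hall's theorem for hypergraphs,
{\em J. Graph Theory} {\bf 35} (2000), 83--88.

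\bibitem{ahhs} R. Aharoni, R. Holzman, D. Howard and P. Spr\"ussel,
Cooperative colorings and independent systems of representatives,
{\em Electron. J. Combin.} {\bf 22}(2) (2015), P2.27.

\bibitem{bm} M. Barile and A. Macchia, The arithmetical rank of the edge
ideals of cactus graphs, arXiv:1605.00471.

\bibitem{barmak} J. A. Barmak, Star clusters in independence complexes of
graphs, {\em Adv. Math.} {\bf 241} (2013), 33--57.

\bibitem{csorba} P. Csorba, Subdivision yields Alexander duality on
independence complexes, {\em Electron. J. Combin.} {\bf 16}(2) (2009),
R11.

\bibitem{ds} H. Dao and J. Schweig, Projective dimension, graph
domination parameters, and independence complex homology,
{\em J. Combin. Theory Ser. A} {\bf 120} (2013), 453--469.

\bibitem{eng} A. Engstr\"om, Complexes of directed trees and independence
complexes, {\em Discrete Math.} {\bf 309} (2009), 3299--3309.

\bibitem{ekk} T. Eom, J. Kim and M. Kim, Domination numbers and homotopy
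in certain ternary graphs, arXiv:2508.00699.

\bibitem{gavril} F. Gavril, The intersection graphs of subtrees in trees
are exactly the chordal graphs, {\em J. Combin. Theory Ser. B} {\bf 16}
(1974), 47--56.

\bibitem{kaw} K. Kawamura, Independence complexes of chordal graphs,
{\em Discrete Math.} {\bf 310} (2010), 2204--2211.

\bibitem{mesh1} R. Meshulam, The clique complex and hypergraph matching,
{\em Combinatorica} {\bf 21} (2001), 89--94.

\bibitem{mesh2} R. Meshulam, Domination numbers and homology,
{\em J. Combin. Theory Ser. A} {\bf 102} (2003), 321--330.

\bibitem{ps} J. H. Przytycki and M. Silvero, Homotopy type of circle
graphs complexes motivated by extreme Khovanov homology,
arXiv:1608.03002.

\bibitem{wood} R. Woodroofe, Vertex decomposable graphs and obstructions
to shellability, {\em Proc. Amer. Math. Soc.} {\bf 137} (2009),
3235--3246.

\end{thebibliography}

\end{document}
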